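# Sharp boundary-crossing bounds for sums of independent nonnegative random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samuels' inequality, conjectured in 1966 and proved by Ling in 2026, gives the smallest possible probability that a sum of independent nonnegative random variables with given means ends below a threshold. We solve the corresponding problem for the whole path. For arbitrary means and an arbitrary boundary, we determine the smallest possible probability that every partial sum stays below the boundary. In a worst case, each summand either is constant or takes just two values: zero, and one that forces a crossing. The answer has a closed form for linear boundaries, which gives the exact worst-case probability of ruin over a finite horizon at every premium rate. It also yields a sharp pathwise form of Feige's inequality, with the constant $1/e$ replaced by $\beta^{1/(1-\beta)}$. The proof is a self-contained induction in time order, and for a constant boundary it is a new and short proof of Samuels' inequality.

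**Keywords:** Samuels' inequality, Feige's inequality, boundary crossing, maximal inequality, finite-horizon ruin.

## 1. Introduction

### 1.1 Tail bounds from means alone

Let $X_1,\dots,X_n$ be independent nonnegative random variables with finite means $\mu_1,\dots,\mu_n$. Write $S_k\equiv X_1+\dots+X_k$ and $M_k\equiv\mu_1+\dots+\mu_k$, with $M_0\equiv 0$ and $[n]\equiv\{1,\dots,n\}$. Given a boundary $b_1,\dots,b_n$, define

$$
A\equiv\{S_k<b_k\text{ for all }k\in[n]\},\qquad P^*\equiv\inf \Pr(A), \tag{1}
$$

where the infimum is over all such variables with the given means. We call $\delta_k\equiv b_k-M_k$ the *slack* at time $k$. If some $\delta_k\le 0$, constant summands show that $P^*=0$. We therefore assume throughout that every $\delta_k>0$.

For a constant boundary $b_k=\lambda$, the event $A$ is just $\{S_n<\lambda\}$. In this case Samuels (1966) conjectured that, with the means in increasing order,

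$$
P^*=\min_{i\in[n]}\ \prod_{j=i}^n\Big(1-\frac{\mu_j}{\lambda-M_{i-1}}\Big). \tag{2}
$$

Feige (2006) showed that, for means at most one, $\Pr(S_n<M_n+1)$ is bounded below by a universal constant, and he conjectured that the best constant is $1/e$. Both conjectures were settled in 2026. Nie and Wei (2026) and Fu et al. (2026) obtained the constant $1/e$, Ling (2026) proved (2), and Han and Nie (2026) refined it.

These results concern a single time point. However, an insurer must be solvent after every period, and a machine must meet every deadline. Such requirements are events of the form (1) with a moving boundary.

The usual tool for moving boundaries is the maximal inequality of Ville (1939), applied to a suitable supermartingale (see Howard et al., 2020). With only first moments available, exponential supermartingales are ruled out. Moreover, an argument that uses only conditional means also covers dependent summands, for which the answer can be smaller by a factor of order $n$ (Section 4.3). To our knowledge, no formula for $P^*$ under a general boundary has been proved or conjectured.

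### 1.2 A sharp bound for every boundary

We determine $P^*$ for all means and all boundaries. The worst cases are as follows. Choose a set $J\subseteq[n]$, and let $X_i=\mu_i$ for $i\notin J$. For $j\in J$, the smallest value of $X_j$ that forces a crossing by itself is

$$
r_j^J\equiv\min_{k\ge j}\Big(b_k-\sum_{i\le k,\ i\notin J}\mu_i\Big).
$$

Let $X_j$ equal $r_j^J$ with probability $\mu_j/r_j^J$, and zero otherwise. Our main result is that no distribution does worse than the worst of these:

$$
P^*=\min_{J\subseteq[n]}\ \prod_{j\in J}\Big(1-\frac{\mu_j}{r_j^J}\Big). \tag{3}
$$

One consequence is a pathwise form of Feige's inequality. If all means are at most one, $\delta>0$ and $0<\beta\le1$, then

$$
\Pr\big\{S_k<M_k+\delta+\beta(M_n-M_k)\text{ for all }k\in[n]\big\}\ \ge\ \min\Big\{\frac{\delta}{1+\delta},\ \beta^{1/(1-\beta)}\Big\}. \tag{4}
$$

This is the best bound valid for all $n$. At $\beta=1$, where $\beta^{1/(1-\beta)}$ is read as $1/e$, it is the sharp form of Feige's inequality.

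The proofs of Ling and of Han and Nie process the summands in an order that depends on their distributions. Ours follows the order of time. It rests on a property of the law of the surviving paths that can be traced back through two operations: adding an independent summand, and discarding the paths that have crossed.

Section 2 illustrates the result on a ruin problem. Section 3 states the theorems and the key lemma, and Section 4 compares them with earlier work. Section 5 works through an irregular boundary, and Section 6 concludes. Complete proofs are in the appendices.

## 2. An illustration with an insurer's surplus

An insurer starts with capital $u$, collects a premium $c$ in each period, and pays a claim $X_k$ in period $k$. The claims are independent with mean one, and nothing else is known about them. The insurer survives $n$ periods if $S_k<u+ck$ for all $k\in[n]$.

Take $n=12$ and $c=1/2$, so that the capital has to absorb an expected loss of $6$. Corollary 1 below gives the exact worst-case survival probability:

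$$
P^*=\min\Big\{\frac{u-6}{u-5},\ \frac{(2u-1)\,2u}{(2u+11)(2u+12)}\Big\}.
$$

Table 1 compares this with two other values. The first is the best guarantee available from conditional means alone. The second is the value of (2) for the last period, which ignores earlier ruin and is therefore too optimistic in general.

| Capital $u$ | Conditional means only | Exact value $P^*$ | Last period only |
|---|---|---|---|
| 6.25 | 0.020 | 0.200 | 0.200 |
| 7 | 0.077 | 0.280 | 0.383 |
| 8 | 0.143 | 0.317 | 0.411 |
| 10 | 0.250 | 0.383 | 0.461 |
| 18 | 0.500 | 0.559 | 0.600 |

*Table 1. Worst-case survival probabilities for $n=12$ and $c=1/2$.*

The contrast grows with the horizon. If $u=n/2+1$ and $n\to\infty$, the three columns tend to $0$, $1/4$ and $1/e$.

## 3. Main results

### 3.1 Arbitrary boundaries

It is convenient to embed the distributions of Section 1.2 in a continuous family. For $z$ in the box $\mathcal Z\equiv\prod_i[0,\mu_i]$, put $Z_k\equiv z_1+\dots+z_k$, with $Z_0\equiv0$, and

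$$
r_j(z)\equiv\min_{k\ge j}(\delta_k+Z_k),\qquad \Phi(z)\equiv\prod_{j=1}^n\Big(1-\frac{z_j}{r_j(z)}\Big).
$$

Since $r_j(z)>Z_j\ge z_j$, every factor is positive. At the vertex $z_j=\mu_jI(j\in J)$, we have $r_j(z)=r_j^J$, and $\Phi(z)$ is the product in (3). With independent $B_j\sim\text{Ber}(z_j/r_j(z))$, define

$$
X_j\equiv\mu_j-z_j+r_j(z)B_j. \tag{5}
$$

**Theorem 1.** *Fix nonnegative means $\mu_i$ and a boundary with every $\delta_k>0$.*

1. *For any independent nonnegative $X_i$ with these means, $\Pr(A)>0$, and there is $z\in\mathcal Z$ such that*
$$
\Pr(A)\ge\Phi(z)\qquad\text{and}\qquad \mathbb E[S_n\mid A]=M_n-Z_n.
$$
2. *For every $z\in\mathcal Z$, the variables (5) have means $\mu_j$ and satisfy $\Pr(A)=\Phi(z)$ and $\mathbb E[S_n\mid A]=M_n-Z_n$.*
3. *Formula (3) holds, and the infimum $P^*$ is attained.*

**Remark 1.** The bound $\Pr(A)\ge P^*$ remains valid if only $\mathbb EX_i\le\mu_i$ is assumed. Indeed, adding the constant $\mu_i-\mathbb EX_i$ to $X_i$ can only shrink $A$.

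**Remark 2.** Theorem 1 also gives the sharp tail bound for a single-server, first-come-first-served queue with scheduled arrivals. Suppose the queue starts empty, and customers arrive at times $a_1\le\dots\le a_n$ with service times $X_1,\dots,X_n$. By the recursion of Lindley (1952), the last customer spends time $\max_k\{X_n+\dots+X_{n-k+1}-(a_n-a_{n-k+1})\}$ in the system. This is less than $t$ exactly when $A$ holds for the reversed sequence with $b_k=t+a_n-a_{n-k+1}$.

### 3.2 Boundaries with monotone slack

The minimum in (3) simplifies if the boundary always rises at least as fast as the mean, or always at most as fast.

**Theorem 2.**

1. *If $b_{k+1}-b_k\ge\mu_{k+1}$ for all $k<n$, then*
$$
P^*=\prod_{k=1}^n\Big(1-\frac{\mu_k}{b_k}\Big).
$$
2. *If $0\le b_{k+1}-b_k\le\mu_{k+1}$ for all $k<n$, and $\mu_1\le\dots\le\mu_n$, then*
$$
P^*=\min_{i\in[n]}\ \prod_{j=i}^n\Big(1-\frac{\mu_j}{b_j-M_{i-1}}\Big).
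$$

Part 1 is the easy regime, close in spirit to bold play in gambling theory (Dubins and Savage, 1965). Part 2 is Samuels' formula (2) with $\lambda$ replaced by $b_j$, and it contains (2) as a special case.

### 3.3 Linear boundaries

For $\delta>0$ and $0<\beta\le 1$, define

$$
Q_n\equiv\prod_{k=1}^n\Big(1-\frac1{\delta+\beta n+(1-\beta)k}\Big).
$$

**Theorem 3.** *Suppose that every $\mu_i\le1$, and let $b_k=M_k+\delta+\beta(M_n-M_k)$. Then*

$$
P^*\ \ge\ \min\Big\{\frac\delta{1+\delta},\,Q_n\Big\}\ \ge\ \min\Big\{\frac\delta{1+\delta},\,\beta^{1/(1-\beta)}\Big\}.
$$

*The first inequality is an equality when every $\mu_i=1$, and $Q_n\to\beta^{1/(1-\beta)}$ as $n\to\infty$. In particular, (4) holds and is sharp.*

**Corollary 1.** *Let every $\mu_i=1$ and $b_k=u+ck$, where $c\ge0$ and $u+ck>k$ for all $k\in[n]$. With $\delta\equiv u+(c-1)n$,*

$$
P^*=\min\Big\{\frac{\delta}{1+\delta},\ \prod_{k=1}^n\Big(1-\frac1{u+ck}\Big)\Big\}.
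$$

*Proof.* For $c<1$, apply Theorem 3 with $\beta=1-c$. For $c\ge1$, part 1 of Theorem 2 shows that $P^*$ equals the product. The other term is the value of $J=\{n\}$ in (3), so it is no smaller. ∎

### 3.4 Outline of the proof

Let $\nu$ be a nonzero finite measure on $[0,\infty)$ with finite first moment. Write $m(\nu)$ for the mean of the normalized measure, and for real $y$ put

$$
F_\nu(y)\equiv\nu([0,y)),\qquad G_\nu(y)\equiv\int(y-x)_+\,\nu(dx).
$$

The function $G_\nu$ is convex and vanishes wherever $F_\nu$ does. When $F_\nu(y)>0$, the ratio $G_\nu(y)/F_\nu(y)$ is the average distance to $y$ of the mass lying below $y$.

For $r>0$, call $t$ an *$r$-witness* for $\nu$ if $F_\nu(t)>0$ and $G_\nu(t)\ge rF_\nu(t)$. Call a pair $(e,r)\in\mathbb R\times(0,\infty)$ *admissible* for $\nu$ if

$$
e\le m(\nu)\qquad\text{and}\qquad \nu\text{ has an $r$-witness }t\le e+r .
$$

Finally, set $H_\nu(e,r)\equiv G_\nu(e+r)/r$.

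**Lemma 1.**

1. *Let $\nu'$ be the convolution of $\nu$ with the law of a nonnegative variable $X$ of mean $\mu$. If $(e,r)$ is admissible for $\nu'$, then there is $z\in[0,\mu]$ such that $(e-\mu+z,\,r)$ is admissible for $\nu$ and*
$$
H_{\nu'}(e,r)\ge\Big(1-\frac zr\Big)H_\nu(e-\mu+z,\,r).
$$
2. *Let $\nu'$ be the restriction of $\nu$ to $[0,b)$, assumed nonzero. If $(e,r)$ is admissible for $\nu'$, then $s\equiv\min(r,b-e)$ is positive, $(e,s)$ is admissible for $\nu$, and*
$$
H_{\nu'}(e,r)\ge H_\nu(e,s).
$$

The law of the surviving paths is built from the unit mass at zero by alternating these two operations. The probability $\Pr(A)$ is the value of $H$ at an admissible pair for the final law. Applying Lemma 1 backward in time produces the factors of $\Phi(z)$ one by one, and the repeated minimum in part 2 produces $r_j(z)$. A separate lemma shows that $\Phi$ is minimized only at vertices of $\mathcal Z$.

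## 4. Comparisons to earlier work

### 4.1 Comparing the bounds

For a constant boundary, Theorem 2 gives the theorem of Ling (2026). In that case $r_j(z)=\delta_n+Z_n$ for every $j$, and part 1 of Theorem 1 reduces to the inequality from which Han and Nie (2026) derive their refinement. The idea of stating the bound in terms of a conditional mean is theirs.

The pathwise bound does not follow by applying (2) at each time. The inequality of Harris (1960) gives $\Pr(A)\ge\prod_k\Pr(S_k<b_k)$. But in the setting of Theorem 3 with unit means, the product of the bounds (2) is at most $\prod_k(1-1/b_k)^k\le\exp\{-n(n+1)/(2n+2\delta)\}$. The true value stays bounded away from zero.

### 4.2 Comparing proof techniques

We borrow two ingredients from Ling (2026) and Han and Nie (2026). One is the ratio $G_\nu/F_\nu$, and the other is the device of charging each summand a factor $1-z/r$. Working with the function $(y-x)_+$ follows Han and Nie. Both papers also finish with a one-parameter endpoint argument, which our Lemma 2 generalizes.

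Ling deletes summands and Han and Nie truncate them. In both proofs the next summand is chosen so that $\mathbb E[S_n\mid S_n<\lambda]$ does not increase. Such a choice exists because the conditional covariances of $S_n$ with the $X_j$ add up to a variance. A moving boundary has one conditional mean for each constraint, and this argument controls only one of them. Admissible pairs remove the need to choose an order, and the constraints can then be handled one at a time by part 2 of Lemma 1.

### 4.3 Comparing assumptions

Independence is used only in part 1 of Lemma 1, and it cannot be dropped. Suppose that we know only $\mathbb E[X_k\mid X_1,\dots,X_{k-1}]=\mu_k$, and that the smallest slack is $\delta\equiv\delta_n$. The martingale $\delta+M_k-S_k$ is at most $\delta+M_n$. Stopping it when it first becomes nonpositive gives

$$
\Pr(A)\ge\frac{\delta}{\delta+M_n}.
$$

This bound is attained. Let $X_k\in\{0,\delta+M_k\}$ until the first nonzero value appears, and let $X_k=\mu_k$ afterwards. Any nonzero value then leads to $S_n=b_n$. For unit means the bound is of order $1/n$, whereas (4) does not depend on $n$.

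For dependent summands with values in $[0,1]$, sharp tail and crossing bounds in terms of the compensator were recently obtained by Storopoli (2026). Our summands are unbounded, and the extremal jumps are as large as the distance to the boundary.

## 5. A numerical example

When the slack is not monotone, the minimizing set in (3) need not be a final segment, even if the means are increasing. Take $\mu=(1,1,10)$ and $b=(3/2,\,13,\,13)$. Table 2 lists the products in (3).

| $J$ | $\{1\}$ | $\{2\}$ | $\{3\}$ | $\{1,2\}$ | $\{1,3\}$ | $\{2,3\}$ | $\{1,2,3\}$ |
|---|---|---|---|---|---|---|---|
| Product | $1/3$ | $1/2$ | $1/11$ | $2/9$ | $1/18$ | $11/72$ | $12/169$ |

*Table 2. The candidates in (3). The empty set gives 1.*

Thus $P^*=1/18$, attained with $X_1\in\{0,3/2\}$, $X_2=1$ and $X_3\in\{0,12\}$. The first summand attacks the early constraint. The second is held constant, which lowers the jump that the third needs. For the final constraint alone, (2) gives $1/11$.

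## 6. Conclusion

We have found the exact worst-case probability that independent nonnegative summands with known means stay below an arbitrary boundary. The extremal distributions have the form that Samuels identified for a single threshold, with each jump sized to the tightest constraint still ahead.

Several questions remain. Our constraints involve a chain of index sets, and we do not know whether (3) extends to laminar families. We have not determined the complexity of the minimization in (3) outside the cases of Section 3. Finally, the extremal summands are generally not identically distributed, so a better bound may hold for i.i.d. summands.

## Appendix A. Proof of Theorem 1

We use one elementary fact repeatedly. If $F_\nu(y)>0$, the restriction of $\nu$ to $[0,y)$ has mean $y-G_\nu(y)/F_\nu(y)$, and this is at most $m(\nu)$. Since $\nu$ has mass at or below its mean, it follows that

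$$
m(\nu)+r\ \text{ is an $r$-witness for $\nu$, for every } r>0. \tag{6}
$$

**Proof of Lemma 1.** Write $F,G,m$ for the quantities attached to $\nu$, and $F',G',m'$ for those attached to $\nu'$.

*Part 1.* We have $F'(t)=\mathbb EF(t-X)$, $G'(t)=\mathbb EG(t-X)$ and $m'=m+\mu$. Put $y=e+r$, and let $t'\le y$ be an $r$-witness for $\nu'$.

Suppose that $\nu$ had no $r$-witness in $(-\infty,t']$. Then $G-rF\le0$ on that interval, with strict inequality wherever $F>0$. Since $F'(t')>0$, we have $F(t'-X)>0$ with positive probability. As $X\ge0$, this would give $G'(t')-rF'(t')<0$, a contradiction. Hence $\nu$ has an $r$-witness $t\le y$. By (6), we may also take $t\le m+r$.

Jensen's inequality gives

$$
G'(y)\ge G(y-\mu). \tag{7}
$$

If $t\le y-\mu$, take $z=0$. The pair $(e-\mu,r)$ is admissible for $\nu$, because $e-\mu\le m$ and $t\le e-\mu+r$. The required inequality is (7) divided by $r$.

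If $t>y-\mu$, take $z=t-(y-\mu)\in(0,\mu]$. Then $e-\mu+z=t-r\le m$, so $(e-\mu+z,r)$ is admissible for $\nu$, with witness $t$. Integrating the inequality $(t-z-x)_+\ge(t-x)_+-zI(x<t)$ and using $F(t)\le G(t)/r$, we obtain

$$
G(y-\mu)=G(t-z)\ge G(t)-zF(t)\ge\Big(1-\frac zr\Big)G(t).
$$

Together with (7), this proves part 1.

*Part 2.* We have $m'=b-G(b)/F(b)\le m$. Since $e\le m'$, it follows that $e\le m$ and

$$
b-e\ge G(b)/F(b)>0. \tag{8}
$$

In particular $s>0$. On $(-\infty,b]$ we have $F'=F$ and $G'=G$. For $t\ge b$,

$$
F'(t)=F(b),\qquad G'(t)=G(b)+(t-b)F(b).
$$

If $e+r\le b$, then $s=r$, and neither the witness nor the value of $H$ changes.

Otherwise $s=b-e<r$. Let $t\le e+r$ be an $r$-witness for $\nu'$. If $t\le b$, then $t$ is an $r$-witness, and hence an $s$-witness, for $\nu$. If $t>b$, then $t-b\le r-s$, so

$$
G(b)\ge\big(r-(t-b)\big)F(b)\ge sF(b),
$$

and $b$ is an $s$-witness for $\nu$. In both cases there is an $s$-witness at most $b=e+s$, so $(e,s)$ is admissible for $\nu$. Finally, (8) says that $F(b)\ge G(b)/s$. Therefore

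$$
G'(e+r)=G(b)+(r-s)F(b)\ge\frac rs\,G(e+s),
$$

which is the required inequality. ∎

**Proof of Theorem 1.**

*Part 1.* Let $\nu_0$ be the unit mass at zero. Obtain $\nu_k$ by convolving $\nu_{k-1}$ with the law of $X_k$ and then restricting to $[0,b_k)$. By independence,

$$
\nu_k(B)=\Pr\{S_k\in B,\ S_j<b_j\text{ for all }j\le k\}.
$$

If $\nu_{k-1}\neq0$ and $m(\nu_{k-1})\le M_{k-1}$, then the convolution has mean at most $M_k<b_k$. Hence $\nu_k\ne0$ and $m(\nu_k)\le M_k$. By induction this holds for all $k$, and so $\Pr(A)>0$.

Set $e_n=m(\nu_n)=\mathbb E[S_n\mid A]$ and $r_{n+1}=b_n-e_n>0$. By (6), the pair $(e_n,r_{n+1})$ is admissible for $\nu_n$. Since $\nu_n$ is carried by $[0,b_n)$,

$$
H_{\nu_n}(e_n,r_{n+1})=\frac{G_{\nu_n}(b_n)}{b_n-e_n}=\Pr(A).
$$

For $k=n,n-1,\dots,1$, apply part 2 and then part 1 of Lemma 1. This yields $z_k\in[0,\mu_k]$ and

$$
r_k=\min(r_{k+1},\,b_k-e_k),\qquad e_{k-1}=e_k-\mu_k+z_k,
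$$

such that $(e_{k-1},r_k)$ is admissible for $\nu_{k-1}$ and

$$
H_{\nu_k}(e_k,r_{k+1})\ge\Big(1-\frac{z_k}{r_k}\Big)H_{\nu_{k-1}}(e_{k-1},r_k). \tag{9}
$$

The $r$-witnesses for $\nu_0$ are the points $t\ge r$. Admissibility of $(e_0,r_1)$ therefore forces both $e_0\le0$ and $e_0+r_1\ge r_1$. Thus $e_0=0$ and $H_{\nu_0}(e_0,r_1)=1$.

It follows that $e_k=M_k-Z_k$ and $b_k-e_k=\delta_k+Z_k$ for every $k$. Hence $r_k=r_k(z)$, and all the factors $1-z_k/r_k$ are positive. Chaining the inequalities (9) gives $\Pr(A)\ge\Phi(z)$. The identity for $e_n$ is the statement about the conditional mean.

*Part 2.* The variables (5) are nonnegative and have means $\mu_j$. If every $B_j=0$, then $S_k=M_k-Z_k<b_k$ for all $k$. If some $B_j=1$, choose $k\ge j$ with $r_j(z)=\delta_k+Z_k$. Then $S_k\ge M_k-Z_k+r_j(z)=b_k$. So $A=\{B_1=\dots=B_n=0\}$, and both claims follow.

*Part 3.* Parts 1 and 2 show that $P^*$ is the minimum of the continuous function $\Phi$ over $\mathcal Z$, and that it is attained. By Lemma 2 in Appendix C, the minimum occurs at a vertex. This is (3). ∎

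## Appendix B. Proofs of Theorems 2 and 3

**Proof of Theorem 2.**

*Part 1.* The slack is nondecreasing, so $r_j(z)=\delta_j+Z_j$. Then

$$
\frac{\partial\log\Phi}{\partial z_i}=-\frac1{\delta_i+Z_i}+\sum_{j>i}\Big(\frac1{\delta_j+Z_{j-1}}-\frac1{\delta_j+Z_j}\Big).
$$

Replacing $\delta_j$ by $\delta_i\le\delta_j$ can only increase each term of the sum. The resulting sum telescopes to less than $1/(\delta_i+Z_i)$. Hence $\Phi$ is decreasing in each coordinate. Its minimum is at $z=\mu$, where $r_j(z)=b_j$.

*Part 2.* Now the slack is nonincreasing. Among the minimizers of $\Phi$, choose one that maximizes $\sum_i iz_i$. We claim that $z_i>0$ implies $z_{i+1}=\mu_{i+1}$ for $i<n$.

Suppose that $z_i>0$ and $z_{i+1}<\mu_{i+1}$. Put $s=z_i+z_{i+1}$, and replace $(z_i,z_{i+1})$ by $(x,s-x)$. The smallest feasible value of $x$ is $x_0=(s-\mu_{i+1})_+<z_i$. Since $\mu_i\le\mu_{i+1}$, every feasible $x$ lies in $[x_0,s-x_0]$.

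Among the partial sums, only $Z_i$ depends on $x$. So the factors of $\Phi$ with $j>i+1$ are constant in $x$, and those with $j<i$ are nondecreasing in $x$. Put $a=\delta_i+Z_{i-1}$ and $\rho=r_{i+1}(z)$. Neither depends on $x$, and

$$
0<\rho-s\le\delta_{i+1}+Z_{i-1}\le a.
$$

As $r_i=\min(a+x,\rho)$, the product of factors $i$ and $i+1$ equals

$$
\min\Big\{\frac{a(\rho-s+x)}{\rho(a+x)},\ \frac{(\rho-x)(\rho-s+x)}{\rho^2}\Big\}.
$$

The first expression is nondecreasing in $x$, because $\rho-s\le a$. The second is concave and symmetric about $s/2$. Both are therefore smallest at $x_0$. Moving to $x_0$ does not increase $\Phi$, but it increases $\sum_i iz_i$. This contradiction proves the claim.

By Lemma 2, $z$ is a vertex. By the claim and the ordering of the means, it corresponds to $J=\{i,\dots,n\}$ for some $i$, or to $J=\varnothing$. The empty set gives the value 1 and may be ignored. Since the boundary is nondecreasing, $r_j^J=b_j-M_{i-1}$ for $j\ge i$, which gives the stated formula. ∎

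**Proof of Theorem 3.** First let $\beta<1$, and put $c=1-\beta$. Fix $z\in\mathcal Z$ and write $Z=Z_n\le n$. Since $M_n-M_k\ge Z-Z_k$, we have $\delta_k+Z_k\ge\delta+\beta Z+cZ_k$. The right side is nondecreasing in $k$, so

$$
r_j(z)\ge t_j\equiv\delta+\beta Z+cZ_j\ge\delta+Z_j.
$$

If $Z\le1$, it follows that

$$
\Phi(z)\ge\prod_{j=1}^n\frac{\delta+Z_{j-1}}{\delta+Z_j}=\frac{\delta}{\delta+Z}\ge\frac{\delta}{1+\delta}.
$$

Now suppose that $1\le Z\le n$. Let $\psi(\theta)=(e^\theta-1)/(e^{c\theta}-1)$ for $\theta>0$, with $\psi(0)=1/c$. Because $\sinh(c\theta/2)\le c\sinh(\theta/2)$,

$$
(\log\psi)''(\theta)=\frac{c^2}{4\sinh^2(c\theta/2)}-\frac1{4\sinh^2(\theta/2)}\ge0.
$$

Also $(\log\psi)'(0+)=\beta/2>0$. Thus $\psi$ is log-convex and increasing. Since $z_j\le1$, we have $e^{\theta z_j}-1\le\psi(\theta)(e^{c\theta z_j}-1)$, and hence

$$
\sum_{j=1}^n e^{-c\theta Z_j}(e^{\theta z_j}-1)\le\psi(\theta)\sum_{j=1}^n\big(e^{-c\theta Z_{j-1}}-e^{-c\theta Z_j}\big)=\psi(\theta)\big(1-e^{-c\theta Z}\big).
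$$

Frullani's formula states that $-\log(1-x/t)=\int_0^\infty e^{-\theta t}(e^{\theta x}-1)\,d\theta/\theta$ for $0\le x<t$. With $w(\theta)\equiv e^{-\delta\theta}\psi(\theta)$, it gives

$$
-\log\Phi(z)\le-\sum_{j=1}^n\log\Big(1-\frac{z_j}{t_j}\Big)\le\int_0^\infty w(\theta)\,\frac{e^{-\beta\theta Z}-e^{-\theta Z}}{\theta}\,d\theta=L(1/Z), \tag{10}
$$

where

$$
L(s)\equiv\int_0^\infty w(sv)\,\frac{e^{-\beta v}-e^{-v}}{v}\,dv,\qquad 0\le s\le1.
$$

The function $w$ is log-convex, hence convex, so $L$ is convex. Since $w(\theta)\le Ce^{(\beta-\delta)\theta}$ for some constant $C$, dominated convergence shows that $L$ is finite and continuous on $[0,1]$. Frullani's formula gives $L(0)=c^{-1}\log(1/\beta)$.

When the second inequality in (10) is applied to $N$ coordinates all equal to one, it is an equality. Hence $L(1/N)=-\log Q_N$ for every positive integer $N$. In particular, $Q_N\to e^{-L(0)}=\beta^{1/c}$. Convexity now yields

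$$
L(1/Z)\le\max\{L(1),L(1/n)\}\le\max\{L(1),L(0)\}.
$$

As $Q_1=\delta/(1+\delta)$ and $P^*=\min_{\mathcal Z}\Phi$, both inequalities of the theorem follow for $\beta<1$.

For fixed $z$ and $n$, both $\Phi(z)$ and $Q_n$ are continuous in $\beta$. The inequalities therefore extend to $\beta=1$, where $Q_n=(1-1/(n+\delta))^n\to1/e$.

Finally, suppose that every $\mu_i=1$. The sets $J=\{n\}$ and $J=[n]$ in (3) give the values $\delta/(1+\delta)$ and $Q_n$. So the first inequality is an equality. ∎

## Appendix C. A lemma supporting the proof of Theorem 1

**Lemma 2.** *Every minimizer $z$ of $\Phi$ over $\mathcal Z$ satisfies $z_i\in\{0,\mu_i\}$ for all $i$.*

*Proof.* Write $r_j=r_j(z)$, and choose $k(j)\ge j$ with $r_j=\delta_{k(j)}+Z_{k(j)}$. For $z'\in\mathcal Z$ with partial sums $Z'_k$, define

$$
f(z')\equiv\sum_{j=1}^n\log\Big(1-\frac{z'_j}{\delta_{k(j)}+Z'_{k(j)}}\Big).
$$

Then $f\ge\log\Phi$ on $\mathcal Z$, with equality at $z$. So $z$ also minimizes the smooth function $f$. Put

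$$
\ell_j\equiv\frac1{r_j-z_j}-\frac1{r_j},\qquad N_i\equiv\{j\ne i:\ k(j)\ge i,\ z_j>0\}.
$$

Note that $\ell_j>0$ when $z_j>0$, and $\ell_j=0$ otherwise. The quantity $\delta_{k(i)}+Z'_{k(i)}-z_i'$ does not depend on $z'_i$. Hence, at $z$,

$$
\frac{\partial f}{\partial z_i}=-\frac1{r_i}+\sum_{j\in N_i}\ell_j,\qquad
\frac{\partial^2f}{\partial z_i^2}=\frac1{r_i^2}-\sum_{j\in N_i}\ell_j\Big(\ell_j+\frac2{r_j}\Big).
$$

If $z_j>0$, then the $j$th coordinate can be decreased, so $\partial f/\partial z_j\le0$. The set $N_j$ contains every $j'>j$ with $z_{j'}>0$. Therefore

$$
\sum_{j'>j}\ell_{j'}\le\frac1{r_j}\qquad\text{whenever } z_j>0. \tag{11}
$$

Suppose now that $0<z_i<\mu_i$ for some $i$. Then $\partial f/\partial z_i=0$, so $\sum_{j\in N_i}\ell_j=1/r_i$, and $N_i$ is nonempty. Squaring this identity and applying (11) gives

$$
\frac1{r_i^2}=\sum_{j\in N_i}\ell_j\Big(\ell_j+2\sum_{j'\in N_i,\ j'>j}\ell_{j'}\Big)<\sum_{j\in N_i}\ell_j\Big(\ell_j+\frac2{r_j}\Big).
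$$

The inequality is strict because the inner sum is empty for the largest $j\in N_i$. Thus $\partial^2f/\partial z_i^2<0$, which is impossible at a minimum that is interior in the $i$th coordinate. ∎
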